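# Complexification of group actions and coherent sheaves without quotients

Claude

*Autonomous unpublished manuscript*

Let $K$ be a compact Lie group acting by holomorphic transformations on a complex space $X$, not necessarily reduced. Building on the reduced Stein case [H], Hausen and Heinzner [H-H] proved two results under the hypothesis that $X$ has a semistable quotient. The space $X$ is open in a universal holomorphic $K^{\mathbb C}$-space $X^c$, and every continuous coherent $K$-sheaf on $X$ extends to a $K^{\mathbb C}$-sheaf on $X^c$. Other hypotheses have also been considered. Heinzner and Iannuzzi [H-I] complexify reduced holomorphically convex $K$-spaces and bundles over them. Trapani [T] complexifies weakly pseudoconvex spaces if $K$ is a torus; for a general connected $K$ he assumes that the local $K^{\mathbb C}$-action is univalent.

In this paper the quotient is replaced by a continuity principle for the orbits. The principle is necessary and sufficient for $X$ to be orbit-convex in a complexification, and it implies that all continuous coherent equivariant sheaves extend. We also determine the exact obstruction to extending a sheaf. The results hold for the groups $K\times\mathbb R^n$. In particular:

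a) Every weakly pseudoconvex $K$-space has a complexification, for every compact $K$, and all its continuous coherent $K$-sheaves extend.

b) If a Stein $K\times \mathbb R^n$-space has a complexification, then all its continuous coherent equivariant sheaves extend.

It remains to ask whether the hypothesis in b) is automatic, as it is for $n=0$. A Stein $\mathbb R$-manifold $X$ has a universal, possibly non-Hausdorff, globalization $X^*$ by [H-I]. It is Hausdorff if $X$ is taut [I] or admits the Bergman metric [I-S-T]; see also [M-O] and [G]. Whether $X^*$ is always Stein, or at least Hausdorff, is stated as an open problem in [I-T]. We answer both questions in the negative by constructing a Stein $\mathbb R$-manifold with no complexification.

## 1. Formulation of the results

Complex spaces are Hausdorff, have countable topology and may be non-reduced. Throughout,
$$H=K\times\mathbb R^n,\qquad G=K^{\mathbb C}\times\mathbb C^n,\qquad M=H\backslash G,$$
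where $K$ is a compact Lie group and $n\ge 0$. With $\mathfrak h$ the Lie algebra of $H$, the map $H\times\mathfrak h\to G$, $(h,\xi)\mapsto h\exp(i\xi)$, is a diffeomorphism. Thus $M\cong\mathfrak h$.

We use the terminology of [H-H], Section 1. For a *complex $H$-space* and a *continuous* coherent $H$-sheaf, the action on sections is continuous in the canonical Fréchet topology. For a *holomorphic $G$-space* and a *holomorphic* coherent $G$-sheaf it is holomorphic. A *complexification* of a complex $H$-space $X$ is a holomorphic $G$-space $X^c$ containing $X$ as an open $H$-stable subspace, such that each $H$-equivariant holomorphic map from $X$ to a holomorphic $G$-space has a unique $G$-equivariant holomorphic extension to $X^c$.

Suppose that $X$ is open and $H$-stable in a holomorphic $G$-space $Y$. For $y\in Y$ put
$$\Omega_y=\{Hg\in M;\ g\cdot y\in X\}.$$
We call $X$ *orbit-connected* in $Y$ if every $\Omega_y$ is non-empty and connected. We call it *orbit-convex* if $Y=G\cdot X$ and if $x\in X$, $\xi\in\mathfrak h$, $\exp(i\xi)\cdot x\in X$ imply $\exp(it\xi)\cdot x\in X$ for $0\le t\le1$.

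On an arbitrary complex $H$-space, each $\xi\in\mathfrak h$ defines a holomorphic vector field. Denote by $t\mapsto\exp(it\xi)*x$ the integral curve through $x$ of $i$ times this field. We say that $\exp(i\xi)*x$ *exists* if the curve is defined on $[0,1]$, and call this part of it a *segment*. Our continuity principle is the following condition, which depends only on $\operatorname{red}(X)$.

**(CP)** *If $\xi_j\to\xi$ in $\mathfrak h$ and $x_j\to x$ in $X$, and if the points $\exp(i\xi_j)*x_j$ exist and converge in $X$, then $\exp(i\xi)*x$ exists.*

**Complexification Theorem.** *For a complex $H$-space $X$ the following are equivalent.*

i) *$X$ satisfies* (CP).

ii) *$\operatorname{red}(X)$ is an orbit-convex open subspace of a holomorphic $G$-space.*

iii) *$X$ has a complexification $X^c$ and is orbit-convex in it.*

*In this case $\operatorname{red}(X^c)=\operatorname{red}(X)^c$.*

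**Extension Theorem.** *If $X$ satisfies* (CP), *then restriction is an equivalence from the category of holomorphic coherent $G$-sheaves on $X^c$ to the category of continuous coherent $H$-sheaves on $X$.*

A space is *weakly pseudoconvex* if its reduction has a continuous plurisubharmonic exhaustion. An open set $X\subset Y$ is *locally Stein* if each point of $Y$ has a neighborhood whose intersection with $X$ is Stein.

**Convexity Theorem.** *Each of the following conditions implies* (CP).

i) *$H=K$, and there is an invariant holomorphic map $\pi\colon\operatorname{red}(X)\to Q$ such that each point of $Q$ has a neighborhood with weakly pseudoconvex preimage.*

ii) *$\operatorname{red}(X)$ is a locally Stein $H$-stable open subspace of a holomorphic $G$-space.*

iii) *$\operatorname{red}(X)$ is taut.*

A semistable quotient is a Stein map, so the spaces of [H-H] fall under i). For $\mathbb R$-actions on manifolds, the complexification in case iii) is due to Iannuzzi [I]. Taking for $Q$ a point, we cover holomorphically convex spaces and remove the univalence hypothesis of [T]:

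**Corollary 1.** *Every weakly pseudoconvex $K$-space $X$ is orbit-convex in a complexification $X^c$, and each continuous coherent $K$-sheaf on $X$ has a unique $K^{\mathbb C}$-extension to $X^c$.* $\square$

Stein open sets are locally Stein, so case ii) gives

**Corollary 2.** *For a Stein $H$-space $X$ the following are equivalent: $X$ has a complexification; $\operatorname{red}(X)$ is an $H$-stable open subspace of some holomorphic $G$-space; $X$ satisfies* (CP). *If they hold, each continuous coherent $H$-sheaf on $X$ has a unique $G$-extension.* $\square$

For spaces which are not Stein, a complexification alone does not suffice. The next result gives the precise condition under which the Extension Theorem holds compatibly with base change.

**Descent Theorem.** *Let $X$ be an open $H$-stable subspace of a holomorphic $G$-space $Y$. The following are equivalent.*

i) *Each $\Omega_y$ is non-empty and connected, and $\pi_1(\Omega_y)$ has no non-trivial finite dimensional complex representation.*

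ii) *For each equivariant holomorphic map $Y'\to Y$ of holomorphic $G$-spaces, restriction to the preimage $X'$ of $X$ is an equivalence from holomorphic coherent $G$-sheaves on $Y'$ to continuous coherent $H$-sheaves on $X'$.*

For example, the Reinhardt domain $1<(\log|u|)^2+(\log|v|)^2<4$ has the complexification $(\mathbb C^*)^2$. The proof will show that the equivariant line bundles defined by non-trivial characters of $\pi_1$ of the annulus $\Omega_y$ do not extend. Criteria for a single space and a single sheaf, with no hypothesis of convexity, are given in Section 3.

Finally, the conditions of Corollary 2 can fail.

**Non-existence Theorem.** *There is a contractible Stein manifold $X$ of dimension five, with a free and proper $\mathbb R$-action by holomorphic transformations, which is not an $\mathbb R$-stable open subspace of any holomorphic $\mathbb C$-space. In particular, its universal globalization $X^*$ is not Hausdorff.*

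We do not know whether five is the smallest possible dimension.

## 2. Leaves and holonomy

Let $X$ be a complex $H$-space. The vector fields of the action integrate to a local holomorphic action of $G$, whose germ along $\{e\}\times X$ they determine uniquely (see [K] and [A], Chapter 1). We use this classical fact in the following form.

**Local Action Lemma.** *There is a holomorphic map $(a,x)\mapsto a*x$ from a neighborhood of $\{e\}\times X$ in $G\times X$ to $X$, with $e*{}=\mathrm{id}$, such that the following identities of holomorphic maps hold near any given point of $X$, for $a,b$ close to $e$:*

i) $b*(a*x)=(ba)*x$;

ii) $a*x=a\cdot x$ *if* $a\in H$;

iii) $h\cdot(a*x)=(hah^{-1})*(h\cdot x)$ *for any given* $h\in H$.

*Equivariant holomorphic maps commute with the local actions. On an open $H$-stable subspace of a holomorphic $G$-space, the local action is induced by the global one.* $\square$

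Following Palais [P], we give $G\times X$ the topology generated by the *plaques* $\{(ag,a*x);\ a\in N\}$, where $N$ is a small open neighborhood of $e$. By i), the projection to $G$ is then a local homeomorphism. By ii) and iii), $H$ acts continuously via $h\cdot(g,x)=(hg,h\cdot x)$. Let $L$ be the quotient, with points $[g,x]$. The map
$$\rho\colon L\to M,\qquad [g,x]\mapsto Hg,$$
is a local homeomorphism. The bijection $L\to\mathfrak h\times X$, $[\exp(i\xi),x]\mapsto(\xi,x)$, is continuous, so $L$ is Hausdorff. The components of $L$ are the *leaves*, and $L_x$ denotes the leaf through $[e,x]$. The group $G$ acts on $L$ by the right translations $[g,x]g'=[gg',x]$. Every leaf is a translate of some $L_x$.

Attach to $(g,x)$ the local ring $\mathcal O_{X,x}$. Identify these rings along plaques by the maps $a*$, and along $H$-orbits by the action of $H$. By i)–iii) the identifications are compatible, so they define a locally constant sheaf on $L$ which is invariant under right translations. A path from $[e,x]$ to $[g,x']$ therefore gives an isomorphism of germs $(X,x)\to(X,x')$. It depends only on the homotopy class of the path, and it is a finite composition of maps $a*$ and elements of $H$. Closed paths give the *holonomy* representation of $\pi_1(L_x)$ on $\mathcal O_{X,x}$.

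For a continuous coherent $H$-sheaf $\mathcal S$, let $X[\mathcal S]$ be the complex space $(X,\mathcal O_X\oplus\mathcal S)$, where $\mathcal S$ is an ideal of square zero. The canonical topology on sections of its structure sheaf is the product topology, so it is a complex $H$-space. It has the same leaves as $X$. The inclusion $X\to X[\mathcal S]$ and the retraction $X[\mathcal S]\to X$ are equivariant. Hence the holonomy of $X[\mathcal S]$ is the direct sum of that of $X$ and a representation on $\mathcal S_x$, which we call the *holonomy of $\mathcal S$*. Likewise, a holomorphic coherent $G$-sheaf $\mathcal T$ on a holomorphic $G$-space $Y$ gives a holomorphic $G$-space $Y[\mathcal T]$.

**Lemma 1.** *If $\pi_1(L_x)$ has no non-trivial finite dimensional complex representation, then the holonomy at $x$ of $X$ and of every $\mathcal S$ is trivial.*

*Proof.* The holonomy acts by automorphisms on the local algebra $R=\mathcal O_{X[\mathcal S],x}$. It acts trivially on the finite dimensional quotients $R/\mathfrak m^k$, and $\bigcap_k\mathfrak m^k=0$ by Krull's theorem. $\square$

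## 3. $G$-Extensions

The first two lemmas extend results known for reduced spaces (see [P], [H-I] and [C-I-T]). Holonomy is the additional ingredient needed for nilpotents and sheaves.

**Universality Lemma.** *Let $X$ be orbit-connected in $Y$.*

i) *$Y$ is the complexification of $X$.*

ii) *If $\mathcal T_1,\mathcal T_2$ are holomorphic coherent $G$-sheaves on $Y$, each $H$-homomorphism $\alpha\colon\mathcal T_1|X\to\mathcal T_2|X$ extends uniquely to a $G$-homomorphism.*

iii) *The leaves are the fibers of the map $L\to Y$, $[g,x]\mapsto g^{-1}\cdot x$, and $\rho$ maps the fiber over $y$ homeomorphically onto $\Omega_y$. The holonomy of $X$ and of each $\mathcal T|X$ is trivial.*

*Proof.* Let $\phi$ be an $H$-equivariant holomorphic map from $X$ to a holomorphic $G$-space. For $y\in Y$ and $g$ with $g\cdot y\in X$, consider the germ of $g^{-1}\circ\phi\circ g$ at $y$. It does not change if $g$ is replaced by $hg$ with $h\in H$. By the Local Action Lemma, it does not change either if $g$ is replaced by $ag$ with $a$ close to $e$. So it is a locally constant function on $\Omega_y$, and hence constant. The maps $g^{-1}\circ\phi\circ g$ on the sets $g^{-1}\cdot X$ therefore patch to an equivariant extension, which is clearly unique. This proves i). Applied to the map $X[\mathcal T_2]\to X[\mathcal T_1]\subset Y[\mathcal T_1]$ defined by $\alpha$, the same argument shows that the homomorphisms $g^{-1}\circ\alpha\circ g$ patch. This proves ii).

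The map in iii) is constant on plaques, and $Hg\mapsto[g,g\cdot y]$ identifies its fiber over $y$ with the connected set $\Omega_y$. The isomorphisms $g\colon(Y,y)\to(X,g\cdot y)$ trivialize the locally constant sheaf on this fiber. The same applies to $Y[\mathcal T]$. $\square$

**Glueing Lemma.** *A complex $H$-space $X$ is orbit-connected in some holomorphic $G$-space if and only if*

(L1) *$\rho$ is injective on each leaf,*

(L2) *the set $\Gamma=\{(g,x,x');\ [g,x']\in L_x\}$ is closed in $G\times X\times X$, and*

(L3) *the holonomy of $X$ is trivial at each point.*

*Proof.* The conditions are necessary by part iii) of the Universality Lemma, which also shows that $\Gamma$ is given by the equation $x'=g\cdot x$.

Conversely, assume them. Let $D$ be the set of $(g,x)$ such that $(g,x,x')\in\Gamma$ for some $x'$. By (L1) the point $x'$ is unique. By (L3) all paths from $[e,x]$ to $[g,x']$ give the same isomorphism $\sigma_{g,x}\colon(X,x)\to(X,x')$. Right translation by $g$ carries $L_{x'}$ onto $L_x$. Hence $(g',x')\in D$ if and only if $(g'g,x)\in D$, and then
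$$\sigma_{g'g,x}=\sigma_{g',x'}\circ\sigma_{g,x}.\tag{1}$$
Moreover, $\sigma_{h,x}=h$ for $h\in H$, and $\sigma_{a,x}=a*$ for $a$ close to $e$, locally uniformly in $x$.

Write $\sigma_{g,x}$ as a finite composition of such maps. The same composition can be applied to all points near $x$. So for $(a,x_1)$ close to $(e,x)$ we have $(ag,x_1)\in D$, and $\sigma_{ag,x_1}$ is the germ of $a*\sigma_{g,x}$ at $x_1$. Thus $D$ is open, and there is a holomorphic map $\Phi\colon D\to X$ whose restrictions to the slices $\{g\}\times X$ have the germs $\sigma_{g,x}$. The local definitions of $\Phi$ agree because $G$ is a manifold, so that a holomorphic map is determined by its restrictions to these slices.

Take a copy $X_g$ of $X$ for each $g\in G$, and glue $X_g$ to $X_{g'}$ by the partially defined isomorphism $\Phi(g'g^{-1},\cdot)$. The cocycle condition is (1). The resulting space $Y$ is Hausdorff, since by (L2) the glueing maps have closed graphs. The point $y$ represented by $x\in X_g$ lies in $X_{g'}$ exactly if $Hg'$ belongs to the open set $\rho(L_xg)$. Hence the charts indexed by a countable dense subset of $G$ cover $Y$.

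Let $g_0\in G$ act by the identity maps $X_g\to X_{gg_0^{-1}}$. In the charts $X_g$ and $X_{g'}$ this action reads $(g_0,x)\mapsto\Phi(g'g_0g^{-1},x)$, so it is holomorphic. It extends the $H$-action on $X=X_e$. Finally, $\Omega_y=\rho(L_xg)$ is connected. $\square$

**Holonomy Lemma.** *Let $X$ be orbit-connected in $Y$. A continuous coherent $H$-sheaf $\mathcal S$ on $X$ extends to a holomorphic coherent $G$-sheaf on $Y$ if and only if its holonomy is trivial at each point.*

*Proof.* Necessity was shown in the Universality Lemma. If the holonomy is trivial, then $X[\mathcal S]$ satisfies (L1)–(L3). So it is orbit-connected in a holomorphic $G$-space $\widetilde Y$. The retraction $r\colon X[\mathcal S]\to X$ and the inclusion $s\colon X\to X[\mathcal S]$ extend to equivariant maps $r^c\colon\widetilde Y\to Y$ and $s^c\colon Y\to\widetilde Y$, with $r^c\circ s^c=\mathrm{id}$.

Both $Y$ and $\widetilde Y$ have the set of leaves as underlying set, so $r^c$ is bijective. Over $g^{-1}\cdot X$ it is therefore the translate of $r$. Consequently the ideal of $s^c(Y)$ in $\mathcal O_{\widetilde Y}$ is a coherent $\mathcal O_Y$-module which restricts to $\mathcal S$ on $X$. It is a holomorphic $G$-sheaf, because $\widetilde Y$ is a holomorphic $G$-space. $\square$

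## 4. The continuity principle

For $x\in X$ let $E_x$ be the set of $\xi\in\mathfrak h$ for which $\exp(i\xi)*x$ exists. It is open and star-shaped with respect to $0$.

**Segment Lemma.** *If $X$ satisfies* (CP), *then*
$$e_x\colon E_x\to L_x,\qquad \xi\mapsto[\exp(i\xi),\exp(i\xi)*x],$$
*is a homeomorphism. In particular, the leaves are contractible and* (L1)–(L3) *hold.*

*Proof.* The path $t\mapsto e_x(t\xi)$ is the lift of $t\mapsto H\exp(it\xi)$ which starts at $[e,x]$. Lifts under a local homeomorphism of Hausdorff spaces depend continuously on parameters, so $e_x$ is continuous. Under $M\cong\mathfrak h$ it is a section of $\rho$ over the open set $E_x$. Hence it is an open embedding.

Suppose that $e_x(\xi_j)$ converges in $L$ to $[\exp(i\xi),x']$. Then $\xi_j\to\xi$ and $\exp(i\xi_j)*x\to x'$. By (CP) we have $\xi\in E_x$, and the limit is $e_x(\xi)$. So the image of $e_x$ is also closed, and it equals $L_x$. This gives (L1) and (L3).

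It also shows that $\Gamma$ consists of the triples
$$\bigl(h\exp(i\xi),\ x,\ h\cdot(\exp(i\xi)*x)\bigr),\qquad h\in H,\ x\in X,\ \xi\in E_x.$$
Since $G\cong H\times\mathfrak h$, (L2) follows from (CP) and the continuous dependence of integral curves on $(\xi,x)$. $\square$

To verify (CP) we use the standard convexity of invariant plurisubharmonic functions along segments (compare [H] and [T]). Let $\xi_j\to\xi$ and $x_j\to x$ be as in (CP).

**Lemma 2.** i) *If the segments from $x_j$ to $\exp(i\xi_j)*x_j$ lie in a fixed compact subset of $X$, then $\exp(i\xi)*x$ exists.*

ii) *They lie in a fixed compact subset if $H$ is compact and $X$ is weakly pseudoconvex.*

*Proof.* i) As long as it is defined, the curve $\exp(it\xi)*x$, $0\le t\le1$, is the limit of the curves $\exp(it\xi_j)*x_j$. It therefore stays in a compact set and is defined up to $t=1$.

ii) Let $\varphi$ be a continuous plurisubharmonic exhaustion. Replacing it by $\max_{h\in H}\varphi\circ h$, we may assume that it is invariant. The map
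$$s+it\mapsto\exp(s\xi_j)\cdot(\exp(it\xi_j)*x_j)\tag{2}$$
is holomorphic on a strip. Its composition with $\varphi$ is subharmonic and independent of $s$, hence convex in $t$. So $\varphi$ is bounded on each segment by its values at the end points, and these are bounded independently of $j$. $\square$

## 5. Folding of blocks

This section contains the inductive step for the Non-existence Theorem. The use of increasing unions and of polynomial shears of large degree goes back to Fornæss (see [F1] and [F2]). Here each step also joins two orbits by means of an exponential map.

Write points of $\mathbb C^5$ as $(z,u,v,t)$ with $t=(t_1,t_2)\in\mathbb C^2$, and let $\mathbb R$ act by translation in $z$. A *block* is an invariant set of the form
$$A=A(\lambda,c,r)=\{\,|\operatorname{Im}z|\le c,\ \ |u|\le e^{-\lambda\operatorname{Im}z},\ \ |v|\le e^{\lambda\operatorname{Im}z},\ \ \|t\|\le r\,\},$$
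where $\lambda,r>0$ and $c>1$. For $m>0$ put $A^m=A\cap\{|\operatorname{Re}z|\le m\}$. The automorphism
$$(z,u,v,t)\mapsto(z,e^{-i\lambda z}u,e^{i\lambda z}v,t)$$
maps $A^m$ onto a compact convex set. Hence $A^m$ is polynomially convex, and its interior is Stein and contractible. For $0<\alpha<e^\lambda$, the points
$$p(\alpha)=(-i,\alpha,0,0),\qquad q(\alpha)=(i,0,\alpha,0)$$
lie in the interior of $A$.

**Folding Lemma.** *Let $A=A(\lambda,c,r)$, $m>0$ and $2<\beta<\alpha<e^\lambda$. Then there are a block $A'=A(\lambda',c+1,r')$, a number $\alpha'$ with $2<\alpha'<e^{\lambda'}$, and a locally biholomorphic map $f\colon\mathbb C^5\to\mathbb C^5$ of the form $f(z,w)=(z,\tilde f(w))$, such that*

i) *$f$ is injective on $A$, and $f(A)\subset\operatorname{int}A'$;*

ii) *$f(p(\alpha))=p(\alpha')$ and $f(q(\alpha))=q(\alpha')$;*

iii) *the points $f(p(\beta))+(is,0,0,0)$, $0\le s\le2$, lie in $\operatorname{int}A'$, and the last one is $f(q(\beta))$;*

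iv) *$f(A^m)$ is polynomially convex.*

*Proof.* Choose $\delta>0$ with $\delta(e^{\lambda c}+\beta)\le\frac12$, and put $P(u)=\delta u^d(u-\beta)$. Take the integer $d\geq 1$ so large that $\alpha':=P(\alpha)>2$. With $\lambda'=d\lambda$ we have on $A$
$$|P(u)|\le\tfrac12e^{-\lambda'\operatorname{Im}z},\qquad|P(v)|\le\tfrac12e^{\lambda'\operatorname{Im}z}.\tag{3}$$
In particular $\alpha'<e^{\lambda'}$. For $\varepsilon>0$ define
$$F_\varepsilon(z,u,v,t)=\bigl(z,\ P(u)+\varepsilon t_1,\ P(v)+\varepsilon t_2,\ u+v,\ e^{2\pi iu/\beta}\bigr).$$
Its Jacobian determinant has no zeros.

Suppose that $(z,u,v,t)$ and $(z,u',v',t')$ lie in $A$ and have the same image. Then $u'-u=v-v'=l\beta$ with $l\in\mathbb Z$. If $\operatorname{Im}z\ge0$, then $|u|,|u'|\le1$. If $\operatorname{Im}z\le0$, then $|v|,|v'|\le1$. Since $\beta>2$, in both cases $l=0$, and then $t=t'$. So $F_\varepsilon$ is injective on $A$.

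Since $P(0)=P(\beta)=0$, we have
$$F_\varepsilon(p(\alpha))=(-i,\alpha',0,\alpha,e^{2\pi i\alpha/\beta}),\qquad F_\varepsilon(q(\alpha))=(i,0,\alpha',\alpha,1),$$
$$F_\varepsilon(p(\beta))=(-i,0,0,\beta,1),\qquad F_\varepsilon(q(\beta))=(i,0,0,\beta,1).$$
Let $T(z,u,v,t)=(z,u,v,t-ub-vb')$, where $b=(\alpha,e^{2\pi i\alpha/\beta})/\alpha'$ and $b'=(\alpha,1)/\alpha'$. Put $f=T\circ F_\varepsilon$. Then ii) holds. If $\varepsilon r<\frac12e^{-\lambda'c}$ and $r'$ is large enough, then (3) and the above formulas give i) and iii). It remains to show that $F_\varepsilon(A^m)$ is polynomially convex for small $\varepsilon$.

Write $A^m=B\times\{\|t\|\le r\}$ with $B\subset\mathbb C^3$ polynomially convex. The restriction $\gamma\colon\mathbb C^3\to\mathbb C^5$ of $F_\varepsilon$ to $\{t=0\}$ does not depend on $\varepsilon$. It is a proper immersion and is injective on $B$. We claim that $Z=\gamma(B)$ equals its polynomial hull $\widehat Z$.

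A multiple point of $\gamma$ satisfies $P(u+l\beta)=P(u)$ and $P(v-l\beta)=P(v)$ for some $l\ne0$. For each $l$ these equations have finitely many solutions. By properness, only finitely many $l$ occur over a compact set. Hence $\gamma$ is a closed embedding over the complement of $\mathbb C\times\Delta$, where $\Delta\subset\mathbb C^4$ is closed and discrete. The cokernel $\mathcal C$ of $\mathcal O_{\mathbb C^5}\to\gamma_*\mathcal O_{\mathbb C^3}$ is thus coherent and supported in $\mathbb C\times\Delta$.

The hull $\widehat Z$ lies in the analytic set $\gamma(\mathbb C^3)$. Let $\zeta=\gamma(w)$ with $w\notin B$ and $\zeta\notin\mathbb C\times\Delta$. By Theorem A there is an entire function $\chi$ which annihilates $\mathcal C$ and has $\chi(\zeta)\ne0$. Choose an entire function $\psi$ on $\mathbb C^3$ with $|\psi(w)|>\max_B|\psi|$. By Theorem B, $(\chi\circ\gamma)\psi^k=\psi_k\circ\gamma$ with $\psi_k$ entire. For large $k$ we have $|\psi_k(\zeta)|>\max_Z|\psi_k|$. This proves
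$$\widehat Z\setminus Z\subset\mathbb C\times\Delta.\tag{4}$$

Fix a line $\ell=\mathbb C\times\{\omega\}$ with $\omega\in\Delta$. The set $Z\cap\ell$ is a finite union of sets $\{z;\ (z,u,v)\in B\}$. These are compact rectangles, possibly degenerate, and they are pairwise disjoint because $\gamma$ is injective on $B$. So $Z\cap\ell$ is polynomially convex in $\ell$. If $\widehat Z\cap\ell$ were larger, some polynomial in $z$ would attain its maximum modulus on $\widehat Z\cap\ell$ only on a compact set disjoint from $Z$. By (4), the set $(\widehat Z\cap\ell)\setminus Z$ is open in $\widehat Z$. This contradicts Rossi's local maximum modulus principle [R]: if $V$ is open in $\widehat Z$ and $\overline V\cap Z=\emptyset$, then each polynomial attains its maximum modulus on $\overline V$ at a boundary point of $V$ in $\widehat Z$. The claim follows.

The map $F_1$ is biholomorphic on a neighborhood $W$ of $B\times\{0\}$. Since $Z$ is polynomially convex, it has a pseudoconvex Runge neighborhood $\Pi\subset F_1(W)$. For small $\varepsilon$,
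$$F_\varepsilon(A^m)=F_1\bigl(B\times\{\|t\|\le\varepsilon r\}\bigr)\subset\Pi .$$
The product on the right is polynomially convex. Composing polynomials with $(F_1|W)^{-1}$ shows that $F_\varepsilon(A^m)$ is $\mathcal O(\Pi)$-convex. Hence it is polynomially convex. $\square$

## 6. Proof of the Theorems

*Proof of the Complexification Theorem.* Assume i). By the Segment Lemma and the Glueing Lemma, $X$ is orbit-connected in a holomorphic $G$-space $Y$. By the Universality Lemma, $Y=X^c$ and $\operatorname{red}(Y)=\operatorname{red}(X)^c$. Moreover, $\Omega_x=\rho(L_x)$ corresponds to $E_x$ under $M\cong\mathfrak h$. So $x\in X$ and $\exp(i\xi)\cdot x\in X$ imply $\xi\in E_x$, which means that $X$ is orbit-convex. This gives iii), and iii) implies ii).

Assume ii), and take sequences as in (CP). The limit of the points $\exp(i\xi_j)*x_j$ is $\exp(i\xi)\cdot x$, so this point lies in $X$. By orbit-convexity the whole segment lies in $X$. This gives i). $\square$

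*Proof of the Extension Theorem.* Restriction is fully faithful by the Universality Lemma. The leaves are contractible, so every continuous coherent $H$-sheaf extends by the Holonomy Lemma. $\square$

*Proof of the Convexity Theorem.* We may assume that $X$ is reduced. Take sequences as in (CP).

i) The map $\pi$ is constant on segments. Let $U$ be the weakly pseudoconvex preimage of a neighborhood of $\pi(x)$. It is $K$-stable and contains the segments for large $j$, as well as the limits of their end points. Now apply Lemma 2 to $U$.

ii) Let $X$ be locally Stein in the reduced $G$-space $Y$. A resolution of singularities of $Y$ (see [B-M]) is proper and surjective. After passing to a subsequence, we therefore find a ball $U$, a holomorphic map $\kappa\colon U\to Y$ and points $w_j\to w$ in $U$ with $\kappa(w_j)=x_j$. The open set
$$D=\{(g,w')\in G\times U;\ g\cdot\kappa(w')\in X\}$$
is locally Stein and stable under left multiplication by $H$. So $D/\mathbb Z^n$ is locally Stein in the Stein manifold $K^{\mathbb C}\times(\mathbb C^*)^n\times U$. By the theorem of Docquier and Grauert [D-G] it is Stein. The compact group $H/\mathbb Z^n$ acts on it.

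The segments $t\mapsto(\exp(it\xi_j),w_j)$, $0\le t\le 1$, lie in $D$. Their end points converge to $(e,w)$ and $(\exp(i\xi),w)$, which also lie in $D$. By Lemma 2, applied to $D/\mathbb Z^n$, the limit segment lies in $D$. That is, $\exp(it\xi)\cdot x\in X$ for $0\le t\le1$.

iii) Since the end points of the segments converge, the maps (2) are defined on a common strip $-\eta<t<1+\eta$. Their values at $0$ converge. By tautness a subsequence converges locally uniformly, and Lemma 2 i) applies. $\square$

*Proof of the Descent Theorem.* Assume i). If $y'\in Y'$ maps to $y$, then $\Omega_{y'}=\Omega_y$. So $X'$ is orbit-connected in $Y'$, and restriction is fully faithful by the Universality Lemma. The leaves of $X'$ are homeomorphic to sets $\Omega_y$. By Lemma 1 and the Holonomy Lemma, every continuous coherent $H$-sheaf on $X'$ extends.

Assume ii), and apply it to the orbit map $Y'=G\to Y$, $g\mapsto g\cdot y$. Then $X'$ is the preimage of $\Omega_y$ in $G$; let $\tau\colon X'\to\Omega_y$ be the projection. Holomorphic $H$-invariant functions on $X'$ are locally constant. So the algebra of equivariant endomorphisms of $\mathcal O_{X'}$ is $H^0(\Omega_y,\mathbb C)$, while that of $\mathcal O_G$ is $\mathbb C$. Hence $\Omega_y$ is non-empty and connected.

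Let $\mathcal E$ be a local system of finite rank on $\Omega_y$. Then $\mathcal O_{X'}\otimes_{\mathbb C}\tau^{-1}\mathcal E$ is a continuous coherent $H$-sheaf, and its holonomy is the monodromy of $\mathcal E$ acting on the second factor. The sheaf extends, so this monodromy is trivial by the Holonomy Lemma. $\square$

*Proof of the Non-existence Theorem.* Start with $A_0=A(2,2,1)$, $\alpha_0=3$, $x=p(3)$ and $y=q(3)$. Suppose that we have constructed a block $A_k$, a number $\alpha_k>2$ and an open embedding $\iota_k\colon\operatorname{int}A_0\to\operatorname{int}A_k$ with
$$\iota_k(x)=p(\alpha_k),\qquad\iota_k(y)=q(\alpha_k),$$
where $\iota_0=\mathrm{id}$. Choose $\beta_k\in(2,\alpha_k)$ so close to $\alpha_k$ that $p(\beta_k)=\iota_k(x_k)$ and $q(\beta_k)=\iota_k(y_k)$, with $x_k,y_k\in\operatorname{int}A_0$ at distance less than $1/(k+1)$ from $x$ and $y$ respectively. The Folding Lemma, with $m=k+1$, gives $A_{k+1}$, $\alpha_{k+1}$ and a map $f_k$. Put $\iota_{k+1}=f_k\circ\iota_k$.

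Let $X$ be the direct limit of the equivariant open embeddings $f_k\colon\operatorname{int}A_k\to\operatorname{int}A_{k+1}$. It is a Hausdorff complex manifold of dimension five with an $\mathbb R$-action. The coordinate $z$ defines an equivariant function $X\to\mathbb C$, so the action is free and proper.

Since the $f_k$ preserve $z$, the manifold $X$ is the increasing union of the contractible Stein domains $U_k=\operatorname{int}\bigl(A_k^{\,k+1}\bigr)$. In particular it is contractible. By part iv) of the Folding Lemma, $f_k(U_k)$ is the interior of a polynomially convex compact set. Hence it is Runge in $\mathbb C^5$, and therefore in $U_{k+1}$. An increasing union of Stein manifolds, each Runge in the next, is Stein [S]. So $X$ is Stein.

By part iii) of the Folding Lemma, $\exp(2i)*x_k$ exists in $X$ and equals $y_k$. We have $x_k\to x$ and $y_k\to y$. Suppose that $\exp(2i)*x$ existed. By continuity it would equal $y$, and the compact segment from $x$ to $y$ would lie in some $\operatorname{int}A_k$. There the coordinates $u,v,t$ are constant along segments. But $x$ and $y$ are represented by $p(\alpha_k)$ and $q(\alpha_k)$, whose $u$-coordinates differ.

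Thus $X$ does not satisfy (CP). By Corollary 2, it is not an $\mathbb R$-stable open subspace of any holomorphic $\mathbb C$-space. In particular, its universal globalization is not Hausdorff. $\square$
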